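# A short proof that two cops suffice on $P_5$-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chudnovsky, Norin, Seymour and Turcotte proved that every connected $P_5$-free graph has cop number at most two. We give a short, elementary proof that uses no outside results. The main new step is a direct cop strategy showing that a smallest counterexample has no induced $2K_2$.

## 1. Introduction

Graphs are finite, simple and non-null. A graph is *$H$-free* if it has no induced subgraph isomorphic to $H$. We write $P_t$ for the path on $t$ vertices and $2K_2$ for the disjoint union of two edges.

In the game of cops and robbers [1, 9], the cops choose starting vertices, and then the robber does. The two sides move alternately with full information, the cops first. On a side's turn, each of its members stays put or moves to an adjacent vertex. The cops win if one of them is ever on the robber's vertex. The *cop number* $c(G)$ is the least number of cops that can force a win on $G$.

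**Theorem** (Chudnovsky, Norin, Seymour and Turcotte [3]). *If $G$ is a connected $P_5$-free graph, then $c(G)\le 2$.*

The four-cycle shows that the bound is sharp.

**Previous work.** Joret, Kamiński and Theis [7] proved that connected $P_t$-free graphs have cop number at most $t-2$ for $t\ge3$. Sivaraman [10] conjectured the bound $t-3$ for $t\ge5$. Partial results for $t=5$ were obtained by Liu [8] and by Gupta, Mishra and Pradhan [5], and Turcotte [11] settled the subclass of $2K_2$-free graphs. The conjecture remains open for $t\ge 6$; see [4, 6] for recent progress.

To my knowledge, the only previous proof of the Theorem is the one in [3]. It has three parts:

1. A theorem on "bijoined" graphs, proved using the Hoffman–Singleton theorem on Moore graphs and an eigenvalue condition for strongly regular graphs.
2. A structure theorem, deduced from the first part, giving a "domineering 3-path" in every connected $P_5$-free graph with independence number at least three.
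3. A strategy for exploiting that path, based on "$P_3$-connected" subgraphs and a case analysis that constructs a "snare".

**What is new.** We prove the Theorem without any of these three parts. In particular, we neither use nor reprove the structure theorem. The key step is Lemma 2, which shows that a smallest counterexample is $2K_2$-free. The idea is to grow an induced $2K_2$ into two sides of a separator and to start with one cop on each side.

Lemmas 1 and 2 already reduce the Theorem to Turcotte's result [11]. We do not rely on that result. Sections 3 and 4 finish the proof directly, and a short argument about a maximum stable set replaces Turcotte's inductive search for traps.

**Borrowed ideas.** Lemma 1 is a standard retract argument [2, 9], of which versions appear in [3, 11]. Observation (1) below is a well-known property of $P_5$-free graphs, also used in [3]. Lemma 3 is Turcotte's strategy from [11, Section 4]. All three are proved here.

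**Notation.** For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$. Put
$$N[X]=X\cup N(X),\qquad M(X)=V(G)\setminus N[X].$$
We omit set braces, writing for instance $N[v]$ and $M(a,b)$. A vertex is *complete* to $X$ if it is adjacent to every vertex of $X$. Two sets are *anticomplete* if they are disjoint and no edge joins them. A set is *connected* if it induces a connected subgraph, and we identify components with their vertex sets. In all our strategies, the cops capture the robber as soon as they can.

For the rest of the paper, **let $G$ be a counterexample to the Theorem with as few vertices as possible.** Thus two cops win on every connected proper induced subgraph of $G$, but not on $G$.

## 2. Reduction to $2K_2$-free graphs

**Lemma 1.** *There do not exist a nonempty set $X\subseteq V(G)$ and vertices $u,v$ such that*
$$v\notin X,\qquad N(X)\subseteq N[v],\qquad X\subseteq N[u].$$

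*Proof.* Suppose they exist. Let $f$ map $X$ to $v$ and fix every other vertex. Since $N(X)\subseteq N[v]$, the map $f$ sends adjacent vertices of $G$ to equal or adjacent vertices of $G-X$. Hence $G-X$ is connected, and the image of the robber under $f$ moves legally in $G-X$.

By minimality, the cops can catch this image. At that moment either the robber is caught, or he is in $X$ and a cop is on $v$. In the second case, that cop stays on $v$, so the robber cannot safely leave $X$. The other cop walks to $u$ and then catches him. So two cops win on $G$, a contradiction. ∎

We use the following observation.

> **(1)** If $Y$ and $Z$ are anticomplete connected sets, then every $w\in N(Y)\cap N(Z)$ is complete to $Y$ or to $Z$.

Otherwise, by connectivity, there are edges $yy'$ in $Y$ and $zz'$ in $Z$ such that $w$ is adjacent to $y$ and $z$ but to neither $y'$ nor $z'$. Then $y'\text{-}y\text{-}w\text{-}z\text{-}z'$ is an induced $P_5$.

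**Lemma 2.** *$G$ is $2K_2$-free.*

*Proof.* Suppose not. Then there are anticomplete connected sets $A,B$ with $|A|,|B|\ge2$. Choose them with $A\cup B$ maximal. A vertex in just one of $N(A),N(B)$ could be added to the corresponding set, so $N(A)=N(B)$. Call this set $S$. Then $A$ and $B$ are components of $G-S$, and by (1) every vertex of $S$ is complete to $A$ or to $B$.

Start one cop on a vertex $a\in A$ and the other in $B$. As long as there is a cop in each of $A$ and $B$, the robber cannot safely occupy a vertex of $S$. He is therefore confined to one component $C$ of $G-S$. By symmetry we may assume that $C\ne B$. (Possibly $C=A$.)

*Claim. Some $w\in N(C)$ has a non-neighbour $b\in B$.*

Suppose not, and fix $v\in B$, so that $N(C)\subseteq N(v)$. By Lemma 1 with $X=C$, no vertex of $N(C)$ is complete to $C$. Let $D$ be the component of $G-N[C]$ containing $B$. By (1) applied to $C$ and $D$, every vertex of $N(C)$ is complete to $D$. Also $N(D)\subseteq N(C)$, and $N(C)\neq\emptyset$ because $G$ is connected. Now the nonempty set $X=D\setminus\{v\}$, the vertex $v$ and any $u\in N(C)$ contradict Lemma 1. This proves the claim.

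We have $w\in N(C)\subseteq S$, and $w$ is not complete to $B$. By (1), $w$ is complete to both $A$ and $C$. While the first cop stays on $a$, the second walks inside $B$ to a neighbour of $w$, and then moves to $w$.

The robber, if not yet caught, is now on some $r\in C\setminus N[a]$. He is adjacent to $w$, so to survive he must move to a neighbour $y$ of $r$ in $M(a,w)$. Since $w$ is complete to $C$, we have $y\notin C$, and so $y\in S$. Since $y$ is not adjacent to $a$, it is complete to $B$. But then
$$a\text{-}w\text{-}r\text{-}y\text{-}b$$
is an induced $P_5$. So the robber has no safe move and two cops win, a contradiction. ∎

## 3. The robber must have an escape

By Lemma 2, we have:

> **(2)** For every edge $ab$, the set $M(a,b)$ is stable.

In particular, the robber cannot safely move to another vertex while the cops occupy the two ends of an edge to which he is anticomplete.

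**Lemma 3.** *Let $ab$ be an edge and let $r\in N(a,b)$. Suppose that either*

*(i) $a\text{-}b\text{-}r$ is an induced path, or*

*(ii) $G[M(r)]$ has an edge $xy$ with $x\in N[a]$ and $y\in N[b]$.*

*Then $r$ has a neighbour in $M(a,b)$.*

*Proof.* Put $F=G[M(r)]$. If $z$ were an isolated vertex of $F$, then $N(z)\subseteq N(r)$, contrary to Lemma 1 with $X=\{z\}$, $u=z$ and $v=r$. So $F$ has no isolated vertex, and by Lemma 2 it is connected. In particular, (i) implies (ii): take $y=a$, and let $x$ be a neighbour of $a$ in $F$.

Assume (ii), and suppose for a contradiction that $N[r]\subseteq N[a]\cup N[b]$. Then $G-r$ is connected, since every neighbour of $r$ is equal or adjacent to an end of the edge $ab$. The cops follow a winning strategy for $G-r$ until the robber is on $r$, which must happen if he is to avoid capture. It is then the cops' turn, and we may assume that both are in $F$.

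As $F$ is connected and $P_5$-free, the cops are at distance at most three in $F$. As $F$ also has no isolated vertex, they can occupy the two ends of an edge of $F$ in one move. They then walk in $F$ to the edge $xy$, always occupying the two ends of an edge. By (2), the robber must stay on $r$ throughout. Finally the cops move to $a$ and $b$, and they catch him on their next turn, a contradiction. ∎

## 4. A maximum stable set

Let $Q$ be any maximum stable set of $G$. Then $N[Q]=V(G)$, so $|Q|\ge3$, since otherwise two cops placed on $Q$ would win.

The *trace* of a vertex $v$ is $T(v)=N(v)\cap Q$. It is empty exactly when $v\in Q$. Call $v$ a *private neighbour* of $p\in Q$ if $T(v)=\{p\}$. We need two facts about traces.

> **(3)** If neither of $T(u),T(v)$ contains the other, then $u$ and $v$ are adjacent.
>
> **(4)** If $ab$ is an edge and $w\in M(a,b)$, then $T(w)\subseteq (T(a)\cup T(b))\setminus\{a,b\}$.

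For (3), take $p\in T(u)\setminus T(v)$ and $q\in T(v)\setminus T(u)$. If $u,v$ were nonadjacent, the edges $up$ and $vq$ would form an induced $2K_2$. For (4), a neighbour of $w$ is neither $a$ nor $b$, and by (2) it is not in $M(a,b)$. So it is adjacent to $a$ or $b$.

**Lemma 4.** *The following hold for every maximum stable set $Q$.*

*(a) Each $p\in Q$ has exactly one private neighbour, which we denote by $p'$.*

*(b) For distinct $p,q\in Q$, some vertex of $M(p',q')$ has trace $\{p,q\}$.*

*(c) For distinct $p,q\in Q$, if $w\in N(p')$ and $T(w)\subseteq\{p,q\}$, then $w\in\{p,q'\}$.*

*Proof.* (a) Choose $u\in N(p)$ with $|T(u)|$ minimum. Suppose that $T(u)$ contains some $q\ne p$. Lemma 3(i), applied to $q\text{-}u\text{-}p$, gives $w\in N(p)\cap M(q,u)$. By (4), $T(w)\subseteq T(u)\setminus\{q\}$, contrary to the choice of $u$. So every vertex of $Q$ has a private neighbour.

Next, suppose that $a,b$ are distinct nonadjacent private neighbours of $p$. Lemma 3(i), applied to $a\text{-}p\text{-}b$, gives $w\in N(b)\cap M(a,p)$. By (4), $T(w)=\emptyset$. Thus $w\in Q\cap N(b)=\{p\}$, contrary to $w\in M(a,p)$. So the private neighbours of $p$ form a clique.

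Finally, suppose that this clique has distinct members $a,b$. Let $x,y$ be private neighbours of two different vertices of $Q\setminus\{p\}$. Then $x,y\in M(p)$, and by (3), $xy$, $xa$ and $yb$ are edges. Lemma 3(ii) gives $w\in N(p)\cap M(a,b)$. By (4), $w$ is a private neighbour of $p$. But $w\notin N[a]$, contradicting the previous paragraph.

(b) By (3), $q'\text{-}p'\text{-}p$ is an induced path. Lemma 3(i) gives $t\in N(p)\cap M(p',q')$, and $p\in T(t)\subseteq\{p,q\}$ by (4). Since $t\ne p'$, part (a) gives $T(t)=\{p,q\}$.

(c) If $T(w)=\emptyset$, then $w\in Q\cap N(p')$, so $w=p$. If $|T(w)|=1$, then $w=q'$ by (a), since $w\neq p'$. Suppose that $T(w)=\{p,q\}$. Lemma 3(i), applied to $q\text{-}w\text{-}p$, gives a neighbour of $p$ in $M(q,w)$. By (4) its trace is $\{p\}$, so it is $p'$. This is impossible, because $p'$ is adjacent to $w$. ∎

**Proof of the Theorem.** Choose distinct $p,q,s\in Q$. By Lemma 4(b), there are vertices $x,y,z$ with
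$$T(x)=\{p,s\},\qquad T(y)=\{q,s\},\qquad T(z)=\{p,q\},$$
and with $x,y\notin N[s']$. By (3), $z$ is adjacent to each of $x$, $y$ and $s'$.

The set $Q^*=(Q\setminus\{s\})\cup\{s'\}$ is also a maximum stable set. Writing $T^*$ for traces on $Q^*$, we have
$$T^*(x)=\{p\},\qquad T^*(y)=\{q\},\qquad T^*(z)=\{p,q,s'\},\qquad T^*(s')=\emptyset.$$
So $x$ and $y$ are the private neighbours of $p$ and $q$ with respect to $Q^*$.

Lemma 3(i), applied to the induced path $s'\text{-}z\text{-}x$, gives $w\in N(x)\cap M(s',z)$. By (4) for $Q^*$, we have $T^*(w)\subseteq\{p,q\}$. Lemma 4(c) for $Q^*$ now gives $w\in\{p,y\}$. But both $p$ and $y$ are adjacent to $z$, whereas $w$ is not. This contradiction proves the Theorem. ∎
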